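# A short proof of the classification of six-dimensional nilpotent Lie algebras and minimal algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $k$ be a field of characteristic different from 2, and let $r=|k^*/k^{*2}|$. There are $26+4r$ six-dimensional nilpotent Lie algebras over $k$ or, equivalently, minimal algebras on six generators of degree 1. We give a short proof, with normal forms, that uses only linear algebra and the Jacobi identity.

## 1. Introduction

### Previous work

The six-dimensional classification goes back to Umlauf and, in characteristic 0, to Morozov [Mo]. The following three proofs cover all fields of characteristic different from 2.

* De Graaf [dG] obtained the number $26+4r$. He classifies the algebras of smaller dimension, computes their automorphism groups and second cohomology, and studies the resulting orbits. Several isomorphism questions are settled by computer, with Gröbner bases.
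* Cicalò, de Graaf and Schneider [CGS] carry out the same method without computer calculations. They also treat characteristic 2, which we do not.
* Bazzoni and Muñoz [BM] work with minimal algebras. They examine eleven candidate types of the lower central series one at a time, computing closed 2-forms on the smaller algebras involved. For one type they use the position of a line relative to the Klein quadric, together with Galois conjugation.

### What is new

The theorem is known; the contribution is a simpler proof. It rests on two observations.

1. Suppose that all lower central factors after the first are lines. Then a single operator $\operatorname{ad}x$ maps onto the derived algebra. A Jordan basis for it gives one multiplication table for all these algebras, whatever their class.
2. Every other algebra comes from one of two five-dimensional algebras $\mathfrak n_0,\mathfrak n_1$ by adjoining either a derivation or a central element. The same computation serves for both algebras, and it takes place in a plane. Two algebras and two constructions give the four families in $26+4r$.

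The proof needs no cohomology, automorphism groups, field extensions or computer calculations. The classification in smaller dimensions is a corollary rather than an input. We prove that the listed algebras exist, that the list is complete, and that it has no repetitions.

Some ingredients are borrowed. The choice of $x$ imitates Blackburn's treatment of $p$-groups of maximal class [Bl] and Vergne's adapted bases of filiform algebras [Ve]. The Pfaffian invariant is Scheuneman's [Sc] in class 2, and we use it in class 3 as well. Sorting by lower central type appears in [BM], as do an endomorphism for type $(3,1,2)$ and a quadratic form for type $(2,1,2,1)$.

## 2. The theorem

Brackets of basis vectors that are not listed, or implied by antisymmetry, are zero.

**List I.** For $1\le c\le5$, take the basis $x,e_1,\dots,e_c,z_1,\dots,z_{5-c}$ with $[x,e_i]=e_{i+1}$ for $i<c$. Add one of the following sets of brackets.

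| $c$ | Further brackets | Number |
|---|---|---|
| 1 | none | 1 |
| 2 | none; or $[z_1,z_2]=e_2$ | 2 |
| 3 | none; or $[z_1,e_1]=e_3$; or $[z_1,z_2]=e_3$ | 3 |
| 4 | $[e_1,e_2]=\alpha e_4,\quad [z_1,e_1]=\beta e_3+\gamma e_4,\quad [z_1,e_2]=\beta e_4$ | 5 |
| 5 | $[e_1,e_2]=\alpha e_4+\beta e_5,\quad [e_1,e_3]=\alpha e_5,\quad [e_2,e_3]=-[e_1,e_4]=\gamma e_5$ | 5 |

In the last two rows, either $\beta=0$ and $\alpha,\gamma\in\{0,1\}$, or $(\alpha,\beta,\gamma)=(0,1,0)$.

For $\varepsilon\in\{0,1\}$, let $\mathfrak n_\varepsilon$ have basis $t,p,q,p',q'$ and brackets
$$[p,q]=\varepsilon t,\qquad [t,p]=p',\qquad [t,q]=q'. \tag{1}$$
The parameter $a$ below runs over $k$ modulo multiplication by non-zero squares. It takes $r+1$ values, including $0$.

**List II.** Adjoin to $\mathfrak n_\varepsilon$ an element $z$ which is either central or satisfies
$$[z,p]=q',\qquad [z,q]=ap'.$$

**List III.** Adjoin to $\mathfrak n_\varepsilon$ a central element $w$, with
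$$[p,p']=w,\qquad [q,q']=aw.$$
For $\varepsilon=0$ there are four more algebras, given instead by the following brackets.

* (i) $[p,p']=[t,q']=w$.
* (ii) $[t,q']=w$.
* (iii) $[t,q']=[p,q]=w$.
* (iv) $[p,q]=w$.

In (iii) and (iv), the relation $[p,q]=w$ replaces $[p,q]=0$.

**Theorem.** *Let $\operatorname{char}k\neq2$. Every six-dimensional nilpotent Lie algebra over $k$ is isomorphic to exactly one algebra in Lists I–III. The number of isomorphism classes is therefore*
$$16+2(r+2)+\big(2(r+1)+4\big)=26+4r.$$
*This is also the number of isomorphism classes of minimal algebras over $k$ on six generators of degree 1.*

The last sentence follows from the usual duality. A linear map $d:V\to\Lambda^2V$ is dual to an alternating bracket on $V^*$, and $d^2=0$ is the Jacobi identity. Minimality asks for a basis $x_i$ of $V$ with $dx_i\in\Lambda^2\langle x_1,\dots,x_{i-1}\rangle$. Dually, $V^*$ has a central series, that is, it is nilpotent. Isomorphisms correspond by transposition.

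## 3. Division into three cases

Let $\mathfrak g$ be nilpotent of dimension 6 and class $c$. Put $\mathfrak g^1=\mathfrak g$ and $\mathfrak g^{i+1}=[\mathfrak g,\mathfrak g^i]$, so that $[\mathfrak g^i,\mathfrak g^j]\subseteq\mathfrak g^{i+j}$. The *type* of $\mathfrak g$ is $(f_1,\dots,f_c)$, where $f_i=\dim\mathfrak g^i/\mathfrak g^{i+1}>0$. By *generators* we mean lifts of a basis of $\mathfrak g/\mathfrak g^2$. They generate $\mathfrak g$, so $f_1\ge2$ and $c\le5$.

**Lemma.** *One of the following holds.*

* I. *$f_i=1$ for $2\le i\le c$.*
* II. *The type is $(4,2)$ or $(3,1,2)$.*
* III. *The type is $(3,2,1)$, $(2,1,2,1)$ or $(3,3)$.*

*Proof.* For $f_1\ge3$ this exhausts the sequences with sum 6. Suppose that there are two generators $u,v$, and put $t=[u,v]$. Then $f_2=1$, and $[u,t],[v,t]$ span $\mathfrak g^3/\mathfrak g^4$. If $f_3=2$, the type is $(2,1,2,1)$. If $f_3=1$, choose $u,v$ so that $[v,t]\in\mathfrak g^4$. Then $[v,[u,t]]=[u,[v,t]]\in\mathfrak g^5$. Hence $[u,[u,t]]$ spans $\mathfrak g^4/\mathfrak g^5$, and the type is $(2,1,1,1,1)$. ∎

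We show that the three cases give the three lists. Since the type is an invariant, only algebras of the same type have to be distinguished.

## 4. Case I: one Jordan chain

If $c=1$, then $\mathfrak g$ is abelian. Assume $c\ge2$.

### The common multiplication table

For $1\le i<c$, the subspace $H_i=\{u:[u,\mathfrak g^i]\subseteq\mathfrak g^{i+2}\}$ is proper and contains $\mathfrak g^2$. The Jacobi identity gives $H_1\subseteq H_2$, so $\bigcup H_i$ is a union of at most three proper subspaces. Since $|k|\ge3$, there is an element $x$ outside it. (For $|k|=m<\infty$, the union has at most $3m^5-2<m^6$ elements.)

Put $T=\operatorname{ad}x$. Choose $e_1$ with $Te_1\notin\mathfrak g^3$, and set $e_{i+1}=Te_i$. By the choice of $x$, the vector $e_i$ spans $\mathfrak g^i/\mathfrak g^{i+1}$ for $2\le i\le c$, and $e_i=0$ for $i>c$. Thus $T$ maps $\langle e_1,\dots,e_{c-1}\rangle$ isomorphically onto $\mathfrak g^2=T\mathfrak g$, and
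$$\mathfrak g=\langle e_1,\dots,e_{c-1}\rangle\oplus\ker T.$$
Complete $x,e_c$ to a basis of $\ker T$ by vectors $z_1,\dots,z_{5-c}$.

Adding multiples of $x$ to $e_1$ and to the $z_j$, we arrange the first two of the conditions
$$[e_1,e_2]\in\langle e_4,e_5\rangle,\quad [z_j,e_1]\in\langle e_3,e_4,e_5\rangle,\quad [e_2,e_3]\in ke_5,\quad [z_i,z_j]\in ke_c. \tag{2}$$
The third holds because $[e_2,e_3]\in\mathfrak g^5$, and the fourth because $[z_i,z_j]\in\mathfrak g^2\cap\ker T$. Since $T$ is a derivation and $\mathfrak g^6=0$, these brackets determine all the others:
$$[z_j,e_i]=T^{i-1}[z_j,e_1],\quad [e_1,e_3]=T[e_1,e_2],\quad [e_1,e_4]=-[e_2,e_3],\quad [e_i,e_j]=0\ \ (i+j\ge6). \tag{3}$$

Conversely, take any values as in (2), and define a bracket on $N=\langle e_i,z_j\rangle$ by (3). These formulas make $T$ a derivation of $N$. If $c\le4$, then $[N,[N,N]]=0$. If $c=5$, the only double bracket of basis vectors of $N$ that can be non-zero is $\pm[e_1,[e_1,e_2]]$, which has a repeated entry. So $N$ satisfies the Jacobi identity, and $kx\ltimes N$ is a Lie algebra of type $(7-c,1,\dots,1)$.

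### Classes 2 and 3

Let $Z=\langle z_j\rangle$. If $c=2$, the only datum is an alternating form $Z\times Z\to ke_2$, where $\dim Z=3$. Its rank is 0 or 2. This gives the two listed algebras, whose centres have dimensions 4 and 2.

If $c=3$, then $\dim Z=2$. The data are $[z_1,z_2]\in ke_3$ and the linear map $[\,\cdot\,,e_1]:Z\to ke_3$. If $[z_1,z_2]\ne0$, this map equals $[\,\cdot\,,z_0]$ for some $z_0\in Z$, and replacing $e_1$ by $e_1-z_0$ makes it zero. So at most one of the two data is non-zero. A choice of basis of $Z$ gives the three listed algebras, whose centres have dimensions 3, 2 and 1.

### Classes 4 and 5

By (2) and (3), the brackets are those of List I with arbitrary $\alpha,\beta,\gamma\in k$. We shall twice complete a square: for operators with $T^4=0$,
$$S=T^2+bT^3\quad\Longrightarrow\quad S=\big(T+\tfrac b2S\big)^2. \tag{4}$$
Whenever $x$ or $e_1$ is changed, the later $e_i$ are redefined by $e_{i+1}=[x,e_i]$.

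*Let $c=4$.*

* If $\beta=0$, rescale $e_1$ and $z_1$ to get $\alpha,\gamma\in\{0,1\}$.
* If $\beta\ne0$, rescale $z_1$ to get $\beta=1$, and replace $e_1$ by $e_1-\alpha z_1$ to get $\alpha=0$. Now $z_1$ acts on the abelian ideal $\langle e_1,\dots,e_4\rangle$ as $T^2+\gamma T^3$. By (4), replacing $x$ by $x+\frac\gamma2z_1$ gives $(\alpha,\beta,\gamma)=(0,1,0)$.

These five algebras are distinct. Indeed, $\beta=0$ exactly when $\mathfrak g/\mathfrak g^4$ has a two-dimensional centre. Given $\beta=0$, we have $\gamma=0$ exactly when $\mathfrak g$ has a two-dimensional centre, and $\alpha=0$ exactly when the centraliser of $\mathfrak g^2$ is a hyperplane.

*Let $c=5$.* Replacing $x,e_1$ by $\rho x,\sigma e_1$ changes $(\alpha,\beta,\gamma)$ to $(\sigma\alpha/\rho^2,\ \sigma\beta/\rho^3,\ \sigma\gamma/\rho)$.

* If $\gamma\ne0$, replace $e_1$ by $e_1+\mu e_3$. This fixes $e_4$, $e_5$ and $\gamma$, and
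$$[e_1+\mu e_3,\ e_2+\mu e_4]=\alpha e_4+(\beta-2\mu\gamma)e_5.$$
So we can make $\beta=0$, and then rescale to $(0,0,1)$ or $(1,0,1)$.
* If $\gamma=0$ and $\alpha\neq0$, rescale to $\alpha=1$. Now $e_1$ acts on the abelian ideal $\mathfrak g^2$ as $T^2+\beta T^3$. By (4), replacing $x$ by $x+\frac\beta2e_1$ gives $(1,0,0)$.
* If $\gamma=\alpha=0$, rescale to $(0,0,0)$ or $(0,1,0)$.

These five are also distinct. We have $\gamma=0$ exactly when $\mathfrak g^2$ is abelian, and $\alpha=0$ exactly when the centraliser of $\mathfrak g^2/\mathfrak g^5$ in $\mathfrak g/\mathfrak g^5$ is a hyperplane. Given $\alpha=\gamma=0$, we have $\beta=0$ exactly when the centraliser of $\mathfrak g^2$ in $\mathfrak g$ is a hyperplane.

## 5. Case II: adjoining a derivation

In this section and the next, write $P=\langle p,q\rangle$, and put $u'=[t,u]$ for $u\in P$.

### The common multiplication table

We claim that $\mathfrak g$ has a basis $t,z,p,q,p',q'$ whose only brackets are (1) and
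$$[z,u]=(\varphi u)'\qquad(u\in P) \tag{5}$$
for some $\varphi\in\operatorname{End}P$.

*Type $(4,2)$, with $\varepsilon=0$.* First, some $\operatorname{ad}t$ has rank 2. Otherwise, take independent brackets $[u_1,v_1]$ and $[u_2,v_2]$. Each of $[u_1,v_2]$ and $[u_2,v_1]$ is a multiple of both, hence zero. But then $\operatorname{ad}(u_1+u_2)$ has rank 2.

Choose $p,q$ so that $p',q'$ is a basis of the central ideal $\mathfrak g^2$. Since
$$[p+\mu t,\ q+\nu t]=[p,q]+\mu q'-\nu p',$$
we may assume $[p,q]=0$. Complete $t,p',q'$ to a basis of $\ker\operatorname{ad}t$ by a vector $z$. This gives the claimed basis.

*Type $(3,1,2)$, with $\varepsilon=1$.* The bracket induces a non-zero alternating form on the three-dimensional space $\mathfrak g/\mathfrak g^2$, with values in the line $\mathfrak g^2/\mathfrak g^3$. Choose generators $p,q,z$ with $z$ in its radical, and put $t=[p,q]$. Then $[z,\mathfrak g]$ lies in the central ideal $\mathfrak g^3$, so $[z,t]=0$ by the Jacobi identity. Hence $\mathfrak g^3=[t,\mathfrak g]$ has basis $p',q'$, and the claim follows.

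Conversely, (1) and (5) define a Lie algebra of the stated type for every $\varphi$. To see this, assign weights
$$p,q:\ 1,\qquad t,z:\ 1+\varepsilon,\qquad p',q':\ 2+\varepsilon. \tag{6}$$
Brackets add weights, and three distinct basis vectors have total weight at least $3+\varepsilon$. So every term of their Jacobi identity vanishes.

### Normal form

We may change the basis of $P$ freely. If the change has determinant $\delta$, multiplying $t$ and $z$ by $\delta$ preserves (1) and (5).

Subtract a multiple of $t$ from $z$ to make $\operatorname{tr}\varphi=0$. By Cayley–Hamilton, $\varphi^2$ is then a scalar $a$. If $\varphi=0$, then $z$ is central. Otherwise $\varphi$ is not a scalar, so $P$ has a basis $p,\ q=\varphi p$. In this basis $[z,p]=q'$ and $[z,q]=ap'$. Rescaling $z$ beforehand multiplies $a$ by any prescribed non-zero square. This gives List II.

### Uniqueness

Let $W=\langle p',q'\rangle$, the last non-zero term of the lower central series. Each $\xi\in\mathfrak g^*$ defines an alternating form $\xi([\cdot,\cdot])$ on the four-dimensional space $\mathfrak g/W$. Its Pfaffian in the basis $t,z,p,q$ is
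$$\xi[t,z]\,\xi[p,q]-\xi[t,p]\,\xi[z,q]+\xi[t,q]\,\xi[z,p].$$
This is $0$ if $z$ is central, and $\xi(q')^2-a\,\xi(p')^2$ for the other algebras of List II.

A change of basis of $\mathfrak g/W$ multiplies the Pfaffian by a non-zero constant. So $\mathfrak g$ determines this quadratic form on the plane $W^*$ up to a factor. Whether the form vanishes, and its determinant $-a$ modulo non-zero squares, are therefore invariants of $\mathfrak g$.

## 6. Case III: adjoining a central element

In type $(3,3)$, the three brackets of generators $t,p,q$ form a basis of the central ideal $\mathfrak g^2$. This is algebra (iv). In the other two types, let $w$ span the central line $\mathfrak g^c$.

### The common multiplication table

*Type $(3,2,1)$, with $\varepsilon=0$.* The kernel of the bracket map $\Lambda^2(\mathfrak g/\mathfrak g^2)\to\mathfrak g^2/\mathfrak g^3$ is a line. Every bivector in dimension 3 is decomposable, so there are generators $t,p,q$ such that $p\wedge q$ spans this line.

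*Type $(2,1,2,1)$, with $\varepsilon=1$.* Take generators $p,q$ and put $t=[p,q]$.

In both types, $p',q'$ give a basis of $\mathfrak g^{c-1}/\mathfrak g^c$, and $[p',q']=0$. The remaining brackets have the form
$$[p,q]=\varepsilon t+\gamma w,\qquad [u,v']=B(u,v)\,w,\qquad [t,u']=\lambda(u)\,w\qquad(u,v\in P). \tag{7}$$
If $\varepsilon=1$, then $\gamma=0$ by the choice of $t$, and $\lambda=0$ because $\mathfrak g^5=0$. In both types $(B,\lambda)\ne(0,0)$, since $w\in[\mathfrak g,\mathfrak g^{c-1}]$.

Use the weights (6), and give $w$ weight $3+\varepsilon$. A bracket has weight at least the sum of the weights of its entries. The only triple of distinct basis vectors with total weight at most $3+\varepsilon$ is $t,p,q$. Its Jacobi identity reads $[p',q]+[p,q']=0$. So (7) defines a Lie algebra exactly when $B$ is symmetric.

The form $B$ is intrinsic up to a non-zero factor. Indeed, the plane $(P+\mathfrak g^2)/\mathfrak g^2$ is intrinsic, and $B(u,v)w=[u,[t,v]]$ depends only on $u,v$ modulo $\mathfrak g^2$. Up to a factor, $t$ is determined modulo $P+\mathfrak g^2$ if $\varepsilon=0$, and modulo $\mathfrak g^3$ if $\varepsilon=1$. Adding an element of that subspace to $t$ does not change $[u,[t,v]]$. Hence the vanishing of $B$, and $\det B$ modulo non-zero squares, are invariants of $\mathfrak g$.

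As before, we may change the basis of $P$, rescaling $t$ and $w$ by the determinant when $\varepsilon=1$.

### Normal form when $B\ne0$

Diagonalise $B$, and rescale $w$ and $q$, to get $B=\operatorname{diag}(1,a)$ with $a$ any prescribed representative of its class. This class is an invariant, and for $\varepsilon=1$ we are done.

For $\varepsilon=0$, replace $q$ by $q-\gamma p'$. This makes $[p,q]=0$ and preserves the coefficients of $B$ and $\lambda$. Next, replacing $t$ by $t-v$ with $v\in P$ changes only $\lambda$, which becomes $\lambda-B(v,\cdot)$. So we can make $\lambda=0$, unless $a=0$ and $\lambda(q)\ne0$.

In that event, make $\lambda(p)=0$ and rescale $q$ to get $\lambda(q)=1$. This is algebra (i). Its centre is $kw$, whereas the algebra with $a=0$ and $\lambda=0$ has centre $\langle q',w\rangle$.

### Normal form when $B=0$

Here $\lambda\ne0$, so $\varepsilon=0$. Choose $p,q$ with $\lambda(p)=0$ and $\lambda(q)=1$, and rescale $p$ to get $\gamma\in\{0,1\}$. This gives (ii) and (iii). The intrinsic subspace $P+\mathfrak g^2$ is abelian in (ii) but not in (iii).

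This completes the proof of the theorem. ∎

## 7. Consequences

**Corollary 1.** *If $\operatorname{char}k\ne2$, there are $1,1,2,3,9$ nilpotent Lie algebras of dimensions $1,2,3,4,5$ respectively. They are obtained from Lists I and II by deleting basis vectors that occur in no non-zero bracket relation.*

*Proof.* Let $z,\tilde z$ be central elements of a Lie algebra $\mathfrak g$, both outside $\mathfrak g^2$. Some hyperplane $H\supseteq\mathfrak g^2$ contains neither, and then $\mathfrak g/kz\cong H\cong\mathfrak g/k\tilde z$. So abelian summands cancel.

Consequently, $\mathfrak h\mapsto\mathfrak h\oplus k^m$ identifies the classes of dimension $6-m$ with the six-dimensional classes whose centre has image of dimension at least $m$ in $\mathfrak g/\mathfrak g^2$. In each listed algebra, this image is spanned by the basis vectors that occur in no non-zero bracket relation. Counting them gives the result. ∎

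Let $k$ have characteristic 0. Two nilmanifolds have the same *$k$-homotopy type* if their rational minimal models become isomorphic over $k$. As in [BM], we use the following standard consequence of the theorems of Mal'cev [Ma] and Nomizu [No]: the rational minimal models of compact $n$-dimensional nilmanifolds are exactly the minimal algebras dual to $n$-dimensional nilpotent Lie algebras over $\mathbb Q$.

**Corollary 2** ([BM, Theorem 2]). *Six-dimensional nilmanifolds have $26+4s$ distinct $k$-homotopy types, where $s=|\mathbb Q^*/(\mathbb Q^*\cap k^{*2})|$. In particular, there are 30 complex types, 34 real types and infinitely many rational types.*

*Proof.* Over $\mathbb Q$, the lists consist of four families with $a\in\mathbb Q^*/\mathbb Q^{*2}$ and 26 other algebras. By the theorem over $k$, two different entries become isomorphic over $k$ exactly when they lie in the same family and the ratio of their parameters is a square in $k$. ∎
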